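\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\lp}{\mathit{lp}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof of the 1.85 Approximation for\\
Min-Power Strong Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Min-Power Strong Connectivity, the input is a bidirected graph with
symmetric nonnegative costs, and the goal is a strongly connected spanning
subgraph of least power, where each vertex pays for its most expensive
outgoing arc. C\u{a}linescu obtained the approximation ratio $1.85$ in 2012
by analyzing a relative greedy algorithm. We give a much shorter proof of
this theorem. Our deterministic algorithm rounds one small covering linear
program, each variable separately, and then orients a minimum spanning tree.
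The proof also bounds the integrality gap of the cut relaxation by $1.85$.

With somewhat more work, and without solving any linear program, we lower both
the ratio and the bound on the gap to $11/6$.
\end{abstract}

\section{Introduction}

Power Assignment problems model the choice of transmission ranges in a
wireless network. We are given a simple directed graph $G=(V,E)$ with costs
$c:E\to\mathbb{R}_+$. In a spanning subgraph $H$, vertex $u$ needs
\emph{power} $p_H(u)=\max\{c(uv) : uv\in E(H)\}$, and $H$ as a whole needs
power $p(H)=\sum_{u\in V}p_H(u)$. In \emph{Min-Power Strong Connectivity},
$G$ is bidirected, meaning that every arc has an opposite arc of equal cost,
and we must find a strongly connected $H$ minimizing $p(H)$.

The problem goes back to Chen and Huang \cite{CH89}, who showed that taking
both directions of every edge of a minimum spanning tree is a
$2$-approximation. It is NP-hard \cite{KKKP00}. C\u{a}linescu broke the
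barrier of $2$ in \cite{C10} and reached $1.85$ in \cite{C12}, where he also
proved this bound for the integrality gap of the relaxation of \cite{CQ12}.
With only two power levels, Grimmer \cite{G15} achieves $3/2$. For general
costs we know of no better ratio and no simpler proof than those of \cite{C12}.

We keep the setting of \cite{C12}. There, \emph{stars} (used earlier by
Caragiannis, Flammini, and Moscardelli \cite{CFM07} for broadcast) are bought
to cover edges of the minimum spanning tree, a covered edge is needed in one
direction only, and an optimum solution covers every tree edge twice. The
proof in \cite{C12} then has two substantial parts, and we replace both.

The first part shows that the output is strongly connected, by maintaining an
invariant about paths inside merging components while arcs are deleted.
We describe the same graph statically, after which an induction of a few lines
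suffices. (That some suitable orientation exists can also be derived from the
mixed-graph version of Robbins' theorem, due to Boesch and Tindell
\cite{BT80}; we do not use it.)

The second part is an analysis in the style of Robins and Zelikovsky
\cite{RZ05}, which compares every greedy step with a fractional cover of the
remaining edges and bounds the total by an integral. We instead compute one
fractional double cover $x$ and buy each star $S$ independently with
probability $0.35\,x_S$. The stars cost at most $0.35$ times the optimum in
expectation. The tree is paid for once, and each of its edges is paid for a
second time with probability at most $\exp(-0.7)<0.5$. The ratio is therefore
$0.35+1+0.5$.

Independent rounding and its derandomization are standard \cite{RT87,R88}.
The conclusions of \cite{C12} already mention, without details, that the
iterative rounding of Byrka, Grandoni, Rothvo\ss, and Sanit\`a \cite{BGRS10}
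would give the same ratio; our point is that nothing needs to be iterated.
The closest precedent is the work of Chakrabarty, K\"onemann, and Pritchard
\cite{CKP10}, who replaced the Robins--Zelikovsky analysis for Steiner Tree by
sampling from a single fractional solution.

Sections \ref{s_prel} and \ref{s_alg} contain the whole proof of the ratio
$1.85$. The only outside facts they use are that minimum spanning trees and
explicit linear programs can be computed in polynomial time.
Section \ref{s_lp} treats the integrality gap and the improvement to $11/6$.

\section{Preliminaries}
\label{s_prel}

We use the name $G$ also for the underlying undirected graph, and reserve
\emph{edge} for undirected edges and \emph{arc} for directed ones. We assume
that $G$ is connected, that $|V|\ge 2$, and that the costs are rational.
Let $\OPT$ be an optimum solution and $\opt=p(\OPT)$.

Fix a minimum spanning tree $T$ of $G$, viewed as a set of edges. As observed
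in \cite{CH89},
\begin{equation}
\label{e_mst}
c(T)\le \opt .
\end{equation}
Indeed, $\OPT$ contains a spanning tree directed towards a root. The arcs of
this tree have distinct tails, and each costs at most the power of its tail.

\section{The Approximation Algorithm}
\label{s_alg}

\begin{theorem}[C\u{a}linescu \cite{C12}]
\label{t_main}
Min-Power Strong Connectivity has a deterministic polynomial-time
$1.85$-approximation algorithm.
\end{theorem}

The first subsection gives the algorithm and shows that any collection of
stars can be completed to a feasible solution (Lemma \ref{l_orient}). The
second shows that our linear program is a lower bound (Lemma \ref{l_lower})
and that the collection obtained from it is cheap (Lemma \ref{l_round}).

\subsection{The algorithm}

If $r$ is the cost of an arc leaving $u$, the \emph{star} $S=S(u,r)$ consists
of the arcs leaving $u$ that cost at most $r$. Its \emph{center} is $u$ and its
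power is $p(S)=r$. There are at most $|E|$ stars. A star \emph{covers}
$e\in T$ if $e$ lies on the path of $T$ between the ends of one of its arcs;
equivalently, if one of its arcs joins the two components of $T-e$. For a
collection $\cA$ of stars, let $w(\cA)=\sum_{S\in\cA}p(S)$, and let $U(\cA)$
be the set of edges of $T$ covered by no star of $\cA$.

List the arcs of the stars of $\cA$ in any order as $a_1,\dots,a_k$, and let
$P_i$ be the path in $T$ from the head of $a_i$ back to its tail. The spanning
subgraph $H(\cA)$ consists of
\begin{itemize}
\item the arcs $a_1,\dots,a_k$;
\item every covered edge of $T$, directed as in the \emph{first} path $P_i$
that contains it;
\item every edge of $U(\cA)$, in both directions.
\end{itemize}

To choose $\cA$ we use the linear program
\begin{equation}
\tag{LP1}
\min\Big\{\sum_S p(S)\,x_S \;:\;
\sum_{S \text{ covers } e}x_S\ge 2 \ \text{ for all } e\in T,\quad
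0\le x\le 1\Big\},
\end{equation}
whose value we call $\lp$, and the function
\[
\Phi(q)=\sum_S p(S)\,q_S+\sum_{e\in T}c(e)\prod_{S\text{ covers }e}(1-q_S).
\]
For intuition, $\Phi(q)$ is the expectation of $w(\cA)+c(U(\cA))$ when each
star $S$ joins $\cA$ independently with probability $q_S$.

\medskip
\noindent Algorithm \textbf{Round}:
\begin{enumerate}
\item Compute an optimum solution $x$ of LP1, and set $q\leftarrow 0.35\,x$.
\item For each star $S$ in turn, reset $q_S$ to $0$ or $1$, whichever makes
$\Phi(q)$ smaller.
\item Output $H(\cA)$, where $\cA=\{S : q_S=1\}$.
\end{enumerate}
LP1 has at most $|E|$ variables and $|V|-1$ covering constraints, so the
algorithm runs in polynomial time.

\begin{lemma}
\label{l_orient}
For every collection $\cA$ of stars, $H(\cA)$ is strongly connected and has
power at most $c(T)+w(\cA)+c(U(\cA))$.
\end{lemma}

\begin{proof}
We show by induction on $i$ that the vertices of $P_i$ all reach one another
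in $H(\cA)$. Suppose $P_i$ steps from $u$ to $v$. If no earlier path contains
this edge, then $uv$ is an arc of $H(\cA)$. Otherwise $u$ reaches $v$ by
induction. So each vertex of $P_i$ reaches the next, and $a_i$ leads from the
last back to the first, which proves the claim.

Every edge of $T$ lies on some $P_i$ or is present in both directions, so its
ends reach each other. Since $T$ is a spanning tree, $H(\cA)$ is strongly
connected. Adding a star $S$ to a graph raises the power by at most $p(S)$,
and adding an arc raises it by at most the cost of the arc. This gives the
bound.
\end{proof}

\subsection{Approximation ratio analysis}

\begin{lemma}
\label{l_lower}
LP1 is feasible and $\lp\le\opt$.
\end{lemma}

\begin{proof}
Set $x_S=1$ for the stars $S(u,p_{\OPT}(u))$, $u\in V$, and $x_S=0$ for all
others. These stars contain every arc of $\OPT$ and have total power $\opt$.
For $e\in T$, some arc of $\OPT$ leaves each of the two components of $T-e$.
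The stars at the tails of these two arcs are distinct, and both cover $e$.
\end{proof}

\begin{lemma}
\label{l_round}
The collection $\cA$ chosen by \textbf{Round} satisfies
$w(\cA)+c(U(\cA))\le 0.35\,\lp+0.5\,c(T)$.
\end{lemma}

\begin{proof}
After Step 1, every $e\in T$ has
\[
\prod_{S\text{ covers }e}(1-q_S)
\le\exp\Big(-0.35\sum_{S\text{ covers }e}x_S\Big)\le\exp(-0.7)<0.5,
\]
and so $\Phi(q)\le 0.35\,\lp+0.5\,c(T)$. The function $\Phi$ is affine in each
single coordinate, so Step 2 never increases it. At the end, $q$ is the
indicator vector of $\cA$ and $\Phi(q)=w(\cA)+c(U(\cA))$.
\end{proof}

By the three lemmas and \eqref{e_mst}, the output is strongly connected and
has power at most
\begin{equation}
\label{e_final}
1.5\,c(T)+0.35\,\lp\;\le\;1.85\,\opt .
\end{equation}
This proves Theorem \ref{t_main}. \qed

\medskip
Any rational number between $(\ln 2)/2$ and $1$ can take the place of $0.35$.
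So the same proof comes arbitrarily close to the unrounded constant
$(3+\ln 2)/2\approx 1.8466$ of \cite{C12}.

\section{Linear Programming Relaxation}
\label{s_lp}

This section is not needed for Theorem \ref{t_main}. The cut relaxation of
\cite{CQ12,C12} is
\begin{equation}
\tag{LP2}
\min\Big\{\sum_S p(S)\,y_S \;:\;
\sum_{S\text{ leaves }X}y_S\ge 1\ \text{ for all }
\emptyset\ne X\subsetneq V,\quad y\ge 0\Big\},
\end{equation}
where a star \emph{leaves} $X$ if one of its arcs does. Call its value
$\opt^*$. The stars of $\OPT$ give a feasible solution, so $\opt^*\le\opt$.
Part (c) below is known from \cite{CQ12}.

\begin{lemma}
\label{l_count}
Let $y$ be feasible for LP2.
\begin{enumerate}
\item[(a)] For every nonempty $K\subseteq T$, the stars that cover at least one
edge of $K$ have total $y$-value at least $|K|+1$.
\item[(b)] If $S$ covers $e$, then $p(S)\ge c(e)$.
\item[(c)] $c(T)\le\opt^*$.
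\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each of the $|K|+1$ components of $T-K$ is left by stars of total value at
least $1$. Such a star covers an edge of $K$, and it is counted for one
component only, the one containing its center.

(b) An arc of $S$ joins the two components of $T-e$. It costs at least $c(e)$
because $T$ is a minimum spanning tree.

(c) Take $y$ optimum and $\theta\ge0$. By (a) and (b), the total value of the
stars of power above $\theta$ is at least the number of edges of $T$ of cost
above $\theta$. Integrate over $\theta$.
\end{proof}

Truncating the coordinates of an optimum solution of LP2 at $1$ keeps it
feasible. By (a) with $|K|=1$, the result is feasible for LP1 as well, and so
$\lp\le\opt^*$. Together with (c), this bounds the left side of
\eqref{e_final} by $1.85\,\opt^*$, which is the integrality gap bound of
\cite{C12}.

The full strength of (a) gives more. It lets each tree edge have a star of its
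own.

\begin{theorem}
\label{t_better}
A strongly connected spanning subgraph of power at most $\frac{11}{6}\,\opt^*$
can be found in polynomial time, without solving a linear program.
\end{theorem}

Write $T=\{e_1,\dots,e_m\}$, and let $Q(S)$ be the set of edges covered by $S$.
We pick a star $S_i$ for every $e_i$, favoring stars that cover other edges
too, and then discard some stars that have become redundant. The set $D$,
initially empty, records the edges $e_i$ covered by some $S_j$ with $j\ne i$.
The same star may be picked under several indices. Step 1 is an instance of
the locally greedy method of Fisher, Nemhauser, and Wolsey \cite{FNW78}.

\medskip
\noindent Algorithm \textbf{Sweep}:
\begin{enumerate}
\item For $i=1,\dots,m$: among the stars covering $e_i$, let $S_i$ maximize
$c\big(Q(S)\setminus(D\cup\{e_i\})\big)-6p(S)$, and add
$Q(S_i)\setminus\{e_i\}$ to $D$.
\item While some star $S$ has $c(Q(S)\setminus D)-6p(S)>0$: give it the next
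index $m+1,m+2,\dots$, and add $Q(S)$ to $D$.
\item For each $e_i\in D$ choose $j(i)\ne i$ such that $S_{j(i)}$ covers $e_i$.
Color the indices with three colors so that $i$ and $j(i)$ always differ.
Among the three color classes of $\{i : e_i\in D\}$, let $I$ maximize
$\sum_{i\in I}c(e_i)$.
\item Output $H(\cA)$, where $\cA=\{S_j : j\notin I\}$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t_better}]
Each iteration of Step 2 enlarges $D$, so there are at most $m$ of them.
The coloring of Step 3 is easy to find. Any $k$ indices contain at most $k$ of
the pairs $\{i,j(i)\}$, so one of them lies in at most two such pairs. Color
the others recursively, and color this one last.

From now on $D$ denotes the final set. Let $N=T\setminus D$ and
$W=\sum_j p(S_j)$. Every edge $e_i$ is covered by $\cA$: by $S_i$ if
$i\notin I$, and by $S_{j(i)}$ if $i\in I$. By Lemma \ref{l_count}(b),
$\sum_{i\in I}p(S_i)\ge\sum_{i\in I}c(e_i)\ge c(D)/3$. Lemma \ref{l_orient}
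now shows that the output is strongly connected and
\begin{equation}
\label{e_sweep}
p(H(\cA))\le c(T)+W-c(D)/3 .
\end{equation}

Let $y$ be an optimum solution of LP2. We use the fractional form of Hall's
theorem, a special case of the max-flow min-cut theorem. It says that if, in
a bipartite graph, every set $K$ of left vertices has neighbors of total
capacity at least $|K|$, then each left vertex can spread one unit over its
neighbors without exceeding any capacity. By Lemma \ref{l_count}(a), we can
therefore write $y=y^0+y^1+\dots+y^m$, where $y^0\ge0$ and, for $i\ge1$, $y^i$
is a probability distribution on the stars covering $e_i$.

Call the \emph{gain} of a pick the increase it causes in $c(D)$, minus six
times its power. The gains add up to $c(D)-6W$. Put
$g(S)=c(Q(S)\cap N)-6p(S)$. Edges of $N$ never enter $D$, so by the choice in
Step 1 the gain of $S_i$, for $i\le m$, is at least
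$\sum_S y^i_S\,g(S)-c(N\cap\{e_i\})$. The gains in Step 2 are positive, while
its stopping rule gives $g(S)\le0$ for all $S$, and hence
$\sum_S y^0_S\,g(S)\le0$. Adding up,
\[
c(D)-6W\;\ge\;\sum_S y_S\,g(S)-c(N)\;\ge\;c(N)-6\,\opt^*,
\]
where the last step holds because $y$ covers each edge of $N$ with total value
at least $2$. Substituting $c(N)=c(T)-c(D)$ gives
$W-c(D)/3\le\opt^*-c(T)/6$. By \eqref{e_sweep} and Lemma \ref{l_count}(c),
\[
p(H(\cA))\le\tfrac56\,c(T)+\opt^*\le\tfrac{11}{6}\,\opt^*. \qedhere
\]
\end{proof}

\section{Conclusions}

By Lemma \ref{l_orient}, the stars can be chosen with no regard to order or
connectivity. What remains is a set cover problem with penalties, and
independent rounding gives $1.85$ for it. That argument uses only that each
tree edge is covered twice. Using that any $k$ tree edges are covered by
$k+1$ stars gives $11/6$. We do not know the true integrality gap of LP2.

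\end{document}
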